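\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\bl}{bl}

\begin{document}
\title{The range of the $\ell^{p}$-index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If $1<p<\infty$, the ordinals that occur as the Bourgain $\ell^p$-index of an infinite dimensional Banach space are shown to be the ordinals $\omega^\eta$, where $\eta$ is a successor or a limit of cofinality $\omega$, except that $\omega$ does not occur when $p=2$. Each is attained by a uniformly convex space with an unconditional basis. In particular, $\omega^{\omega^\omega}$, which is not the $\ell^1$-index of any space, is the $\ell^p$-index of a separable space. It is also shown that the constant of an $\ell^p$-tree can be reduced to $1+\e$ up to order $\omega^2$, or up to order $\omega$ if a block subtree is required, and no further. This answers a question of Judd and Odell.
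\end{abstract}
\maketitle

Let $X$ be an infinite dimensional Banach space into which $\ell^p$ does not embed. Bourgain's index $I_p(X)$ \cite{B} is an ordinal that records how rich a supply of finite $\ell^p$-sequences $X$ has. It is always a power of $\omega$. Judd and Odell \cite{JO} asked which powers occur when $p=1$, having shown that $\omega^{\omega^\xi}$ does not if $\xi$ is a limit ordinal. Leung and Tang obtained the countable values $\omega^{\alpha+\beta\cdot\omega}$ from Tsirelson type spaces \cite{LT1}, and later all countable powers not excluded by Judd and Odell \cite{LT2}. Causey \cite[Corollary 3.10]{C2} completed the list for arbitrary ordinals, for both $\ell^1$ and $c_0$. For $1<p<\infty$, spaces of large index have been produced by $p$-convexifying examples for $\ell^1$ (see \cite{BCFW,C1}), but at the ordinals $\omega^{\omega^\xi}$ there is no example to convexify. In this paper, we determine the range of $I_p$ for all $1<p<\infty$ (Theorem \ref{main} and Corollary \ref{range}). The gaps at the ordinals $\omega^{\omega^\xi}$ disappear: every power $\omega^\eta\ge\omega^2$ of countable cofinality is attained.

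The gaps for $\ell^1$ are caused by the transfinite James theorem \cite[Theorem 1.1]{JO}: for every countable $\alpha$, an $\ell^1$-tree of sufficiently large order has a block subtree of order $\alpha$ and constant $1+\e$. In the last section of \cite{JO}, it is observed that this fails for $\ell^p$ for some $\alpha$, and it is asked for which $\alpha$ it holds. We show that the answer is $\alpha\le\omega$, and that it becomes $\alpha\le\omega^2$ if the new tree need not be a block subtree (Theorem \ref{james}). Other results on the reduction of constants may be found in \cite{C1}.

Both theorems rest on a version of the distortion theorem of Odell and Schlumprecht \cite{OS} in which the order of the trees needed to detect the distortion is controlled. The entropy method of Propositions \ref{flat} and \ref{far} is theirs, and the idea of transporting their sets to other spaces with unconditional bases is due to Maurey \cite{M}. We prove the finite statements that we need in full.

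All spaces are real. Fix $1<p<\infty$ and put
\[
r=2p,\qquad p_0=\frac{p+1}{2},\qquad \tau=\frac{p_0}{p}\in\Bigl(\frac12,1\Bigr).
\]
The finitely supported functions on a set $\Gamma$ form the space $c_{00}(\Gamma)$, and $c_{00}=c_{00}(\N)$. Products, quotients and powers of functions are taken pointwise, with $0/0=0$, and $\langle f,g\rangle$ is the sum of the values of $fg$. We write $Ex$ for $\chi_Ex$. For finite subsets of $\N$, $E<F$ stands for $\max E<\min F$, and for vectors $x<y$ stands for $\supp x<\supp y$. Let $\cP$ be the set of nonnegative $h\in c_{00}$ with sum $1$.

For $k\ge2$, let $\theta_k=1/(10k)$ and let $|\cdot|_k$ be the Tsirelson norm \cite{FJ} with parameter $\theta_k$. It is $1$-unconditional and satisfies
\[
|x|_k=\max\Bigl\{\|x\|_\infty,\ \theta_k\sup\Bigl\{\sum_{i=1}^j|E_ix|_k: E_1<\dots<E_j,\ j\le\min E_1\Bigr\}\Bigr\}.
\]
Denote the dual norm by $|\cdot|_k^*$, and put
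\[
|x|_{k,n}=\sup\Bigl\{\sum_{i=1}^j|E_ix|_k: E_1<\dots<E_j,\ j\le n\Bigr\}.
\]

\begin{definition}
Let $\cB_{k,n}$ be the set of $h\in\cP$ for which there are $u,v\ge0$, supported in $\supp h$, with
\[
|u|_{k,n}\le1,\qquad |v|_k^*\le1,\qquad \|\sqrt h-\sqrt{uv}\|_2\le\theta_k.
\]
A sequence $h_1<\dots<h_k$ in $\cP$ is \emph{$k$-rapid} if $h_i\in\cB_{k,\max\supp h_{i-1}}$ for $2\le i\le k$. Let $\cA_k$ be the set of averages $\frac1k\sum_{i=1}^kh_i$ of $k$-rapid sequences.
\end{definition}

The sets $\cB_{k,n}$ decrease as $n$ increases. Note that no condition is imposed on $h_1$. For $h\in\cP$, let
\[
\Psi_k(h)=\max\Bigl\{\sum_{\nu\in\supp h}h(\nu)\log\frac{x(\nu)}{h(\nu)}: x\ge0,\ \supp x=\supp h,\ |x|_k\le1\Bigr\}.
\]
By compactness, the maximum is attained at some $x_h$, which depends on $k$. If $z\ge0$ is supported in $\supp h$ and $|z|_k\le1$, differentiation along the segment from $x_h$ to $z$ gives $\langle h/x_h,z-x_h\rangle\le0$. Thus we have Lozanovskii's factorization $h=x_h\cdot(h/x_h)$, where
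\begin{equation}\label{loz}
|x_h|_k\le1\quad\text{and}\quad|h/x_h|_k^*\le1.
\end{equation}

\begin{proposition}\label{flat}
For every $m\ge2$ there is $N$ such that the convex hull of any $h_1<\dots<h_N$ in $\cP$ meets $\bigcap_{k=2}^m\cB_{k,m}$.
\end{proposition}

\begin{proof}
Choose integers $M$ and $d$ with
\[
\log\Bigl(1+\frac mM\Bigr)+\frac1d\sum_{k=2}^m\log\frac1{\theta_k}\le\theta_m^2.
\]
Let $n=M^d$ and $N=2n$. Discard the first $n$ vectors and call the rest $h_1,\dots,h_n$, so that $n\le\min\supp h_1$. These are the vectors of level $0$. The vectors of level $j+1$ are obtained by dividing those of level $j$ into consecutive groups of $M$ and averaging each group. If $b$ is the average of the group $g_1,\dots,g_M$, put
\[
\Delta_k(b)=\Psi_k(b)-\frac1M\sum_{i=1}^M\Psi_k(g_i),\qquad \bar x=\frac1M\sum_{i=1}^Mx_{g_i}.
\]
Then $|\bar x|_k\le1$ and $\langle b,\log(\bar x/b)\rangle=\frac1M\sum\Psi_k(g_i)$. Hence $\Delta_k(b)\ge0$.

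Let $h$ be the single vector of level $d$ and let $c_i=|(\supp h_i)x_h|_k$. Then $\sum c_i\le1/\theta_k$, so concavity of the logarithm gives
\[
\Psi_k(h)\le\frac1n\sum_{i=1}^n\bigl(\Psi_k(h_i)+\log(nc_i)\bigr)\le\frac1n\sum_{i=1}^n\Psi_k(h_i)+\log\frac1{\theta_k}.
\]
The means of $\Delta_k$ over the levels $1,\dots,d$ telescope, and so add up to at most $\log(1/\theta_k)$. Therefore some $b$ satisfies $\sum_{k=2}^m\Delta_k(b)\le\frac1d\sum_{k=2}^m\log(1/\theta_k)$.

Fix this $b$ and $2\le k\le m$. If $E_1<\dots<E_j$ and $j\le m$, then $E_l$ meets $\supp g_i$ for at most $M+m$ pairs $(l,i)$. Thus $u=\bar x/(1+m/M)$ satisfies $|u|_{k,m}\le1$. Let $v=b/x_b$. By (\ref{loz}), $|v|_k^*\le1$, and so $\|\sqrt{uv}\|_2\le1$. Moreover,
\[
\langle b,\log(u/x_b)\rangle=-\Delta_k(b)-\log(1+m/M)\ge-\theta_k^2.
\]
By Jensen's inequality, $\langle\sqrt b,\sqrt{uv}\rangle=\langle b,\sqrt{u/x_b}\rangle\ge e^{-\theta_k^2/2}\ge1-\theta_k^2/2$. Hence $\|\sqrt b-\sqrt{uv}\|_2\le\theta_k$ and $b\in\cB_{k,m}$.
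\end{proof}

Put $\kappa_k=5/(4\sqrt k)$. Then $\kappa_k<1$ for all $k\ge2$.

\begin{proposition}\label{far}
If $a\in\cA_k$ and $b\in\cB_{k,k}$, then $\langle\sqrt a,\sqrt b\rangle\le\kappa_k$.
\end{proposition}

\begin{proof}
Let $a$ be the average of the $k$-rapid sequence $(h_i)$, and let $n_i=\max\supp h_i$. Take $u,v$ for $b$, and $u_i,v_i$ for $h_i$, $i\ge2$, as in the definition. Let $h_1=u_1v_1$ be the factorization (\ref{loz}).

Suppose that $E_1<\dots<E_j$ and $j\le\min E_1\le n_k$, and let $l$ be the least index with $\min E_1\le n_l$. The sets $E_q$ miss $\supp u_i$ for $i<l$, and $j\le n_{i-1}$ for $i>l$. So
\[
\theta_k\sum_{q=1}^j\Bigl|E_q\sum_iu_i\Bigr|_k\le|u_l|_k+\theta_k\sum_{i>l}|u_i|_{k,n_{i-1}}\le1+k\theta_k.
\]
Thus $|\sum u_i|_k\le1+k\theta_k$. Also $\sum\langle u,v_i\rangle\le\sum|(\supp h_i)u|_k\le|u|_{k,k}\le1$. By the Cauchy--Schwarz inequality,
\[
\sum_i\langle\sqrt{uv},\sqrt{u_iv_i}\rangle\le\Bigl(\sum_i\langle u,v_i\rangle\Bigr)^{1/2}\Bigl\langle\sum_iu_i,v\Bigr\rangle^{1/2}\le1+\frac{k\theta_k}2.
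\]
All the square roots involved lie in the unit ball of $\ell^2$. Therefore
\[
\sqrt k\,\langle\sqrt a,\sqrt b\rangle=\sum_i\langle\sqrt{h_i},\sqrt b\rangle\le1+\frac{k\theta_k}2+2k\theta_k=\frac54.\qedhere
\]
\end{proof}

We now turn to trees. A \emph{tree} is a set $T$ of nonempty finite sequences, its \emph{nodes}, that is closed under taking nonempty initial segments. Removing the maximal nodes gives $D(T)$, and transfinite iteration, with intersections at limits, gives $D^\alpha(T)$. The \emph{order} $o(T)$ is the least $\alpha$ with $D^\alpha(T)=\emptyset$, or $\infty$ if there is none. For $s\in T\cup\{\emptyset\}$, let $T_s$ be the tree of nonempty $t$ such that the concatenation $(s,t)$ is in $T$. The following standard facts will be used freely. A node $s$ lies in $D^\alpha(T)$ if and only if $o(T_s)\ge\alpha$. If $o(T)\ge\alpha+\beta$, then $o(D^\alpha(T))\ge\beta$. A node of $D^{\omega\cdot(j+1)}(T)$ has extensions of every greater length in $D^{\omega\cdot j}(T)$. Finally, $o(T)\le o(T')$ if some map from $T$ to $T'$ preserves proper initial segments.

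An \emph{$\ell^p$-$K$ tree} on $X$ is a tree of sequences $(x_i)_{i=1}^n$ in $X$ such that
\begin{equation}\label{lp}
K^{-1}\|a\|_p\le\Bigl\|\sum_{i=1}^na_ix_i\Bigr\|\le\|a\|_p\quad\text{for all }a\in\mathbb R^n.
\end{equation}
Let $I_p(X,K)$ be the order of the largest such tree, and let $I_p(X)=\sup_KI_p(X,K)$. In \cite{JO} the vectors are normalized. Passing between the two conventions at most squares $K$, which affects neither of our theorems. By \cite[Proposition 3.2]{BCFW}, if $X$ is infinite dimensional and does not contain $\ell^p$, then
\begin{equation}\label{power}
I_p(X)=\omega^\eta\text{ for some }\eta\ge1,\quad\text{and}\quad I_p(X,K)<I_p(X)\text{ for all }K.
\end{equation}

A \emph{$p$-combination} of $(x_i)_{i=1}^n$ is a vector $\sum a_ix_i$ with $\|a\|_p=1$. Let $\bl(T)$ be the tree of sequences formed by taking one $p$-combination from each of several successive segments of a node of $T$. If $T$ is an $\ell^p$-$K$ tree, so is $\bl(T)$. A \emph{sequence space} over $\Gamma$ is the completion of $c_{00}(\Gamma)$ under a norm for which the unit vectors are $1$-unconditional. A tree on such a space $X$ is \emph{disjoint} if each node consists of finitely and disjointly supported vectors. Let $J(X,K)$ be the order of the largest disjoint $\ell^p$-$K$ tree on $X$. The next two lemmas are forms of blocking arguments from \cite{JO} and \cite{C1}.

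\begin{lemma}\label{block}
Let $T$ and $R$ be trees on a vector space and let $\gamma\ge1$. Suppose that whenever $w\in R\cup\{\emptyset\}$, $s\in T\cup\{\emptyset\}$ and $S\subseteq T_s$ is a tree with $o(S)\ge\gamma$, some node of $S$ has a $p$-combination $y$ with $(w,y)\in R$. Then $o(T)\ge\gamma\cdot\beta$ implies $o(R\cap\bl(T))\ge\beta$. If $R$ contains the nodes of $T$ of length one, then $o(T)>\gamma\cdot\beta$ implies $o(R\cap\bl(T))>\beta$.
\end{lemma}

\begin{proof}
Let $R'=R\cap\bl(T)$. We show by induction on $\beta$ that $o(R'_w)\ge\beta$ whenever $w\in R\cup\{\emptyset\}$ is formed from successive segments of $s$ and $o(T_s)\ge\gamma\cdot\beta$. For $\beta'<\beta$, the tree $S=D^{\gamma\cdot\beta'}(T_s)$ has order at least $\gamma$. Take $t\in S$ and a $p$-combination $y$ of $t$ with $(w,y)\in R$. The inductive hypothesis for $(w,y)$ and $(s,t)$ gives $o(R'_{(w,y)})\ge\beta'$, so $o(R'_w)>\beta'$. Now take $w=s=\emptyset$ for the first assertion, and $w=s=(x)\in D^{\gamma\cdot\beta}(T)$ for the second.
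\end{proof}

\begin{lemma}\label{perturb}
Let $T$ be an $\ell^p$-$K$ tree on a sequence space over $\Gamma$. Assign to each finite $F\subseteq\Gamma$ a set $F^+\supseteq F$, with $\emptyset^+=\emptyset$. Suppose that for every $F$ and $\e>0$ there is $N$ such that any $N$ consecutive terms of a node of $T$ have a $p$-combination $y$ with $\|F^+y\|<\e$. If $o(T)>\omega\cdot\beta$ and $K'>K$, there is a disjoint $\ell^p$-$K'$ tree of order greater than $\beta$ such that, in each of its nodes $(z_j)$, the vector $z_j$ vanishes on $(\bigcup_{i<j}\supp z_i)^+$.
\end{lemma}

\begin{proof}
Fix a small $\e>0$. For each vector $y$ and each $j$, choose a finite set $F(y,j)$ with $\|y-F(y,j)y\|<2^{-j}\e$. Given a finite sequence $(y_j)$, define recursively
\[
G_j=\Bigl(\bigcup_{i<j}\supp z_i\Bigr)^+,\qquad z_j=(F(y_j,j)\setminus G_j)y_j.
\]
Let $R$ consist of those $(y_j)$ with $\|G_jy_j\|<2^{-j}\e$ for all $j$. By Lemma \ref{block} with $\gamma=\omega$, we have $o(R\cap\bl(T))>\beta$. On this tree $\sum\|y_j-z_j\|\le2\e$. If $\e$ is small enough, the sequences $(z_j/(1+2\e))$ form the required tree.
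\end{proof}

If every $F^+$ is finite, the hypothesis on $T$ holds by linear algebra. In particular, every sequence space satisfies
\begin{equation}\label{IJ}
I_p(X,K)\le\omega\cdot J(X,2K).
\end{equation}

We first distort $\ell^p$ itself. For $z\in\ell^p$, define the seminorm
\[
\sigma_k(z)=\sup_{a\in\cA_k}\langle a^{1-\tau},|z|^{p_0}\rangle^{1/p_0}.
\]
By H\"older's inequality, $\sigma_k(z)\le\|z\|_p$, with equality if $|z|^p$ is a multiple of an element of $\cA_k$. If $a\in\cA_k$ and $b\in\cB_{k,k}$, then Proposition \ref{far} gives
\[
\langle a^{1-\tau},b^\tau\rangle=\bigl\langle(\sqrt{ab})^{2-2\tau},b^{2\tau-1}\bigr\rangle\le\kappa_k^{2-2\tau}.
\]
So $\sigma_k(z)\le\delta_k\|z\|_p$ if $|z|^p$ is a multiple of an element of $\cB_{k,k}$, where $\delta_k=\kappa_k^{(2-2\tau)/p_0}$. Let $Z_k$ be $\ell^p$ with the equivalent norm $\max\{\delta_k\|z\|_p,\sigma_k(z)\}$, and let
\[
L_k=\Bigl(\frac{k}{1+(k-1)\delta_k^p}\Bigr)^{1/p}.
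\]
Since $\delta_k<1$ and $\delta_k\to0$, we have $L_k>1$ and $L_k\to\infty$.

\begin{proposition}\label{Zk}
Let $1\le K<L_k$. Every $\ell^p$-$K$ tree on $Z_k$ whose nodes are block bases of the unit vectors has order at most $\omega\cdot(k-1)$. Moreover, $I_p(Z_k,K)\le\omega^2\cdot(k-1)$.
\end{proposition}

\begin{proof}
Suppose that such a tree $T$ has larger order. For $y\ne0$, write $h(y)=|y|^p/\|y\|_p^p$. If $(x_i)$ is a block basis, every convex combination of the vectors $h(x_i)$ equals $h(y)$ for a $p$-combination $y$ of $(x_i)$. Let $R$ be the tree of block bases $(y_i)$ such that
\[
h(y_i)\in\cB_{k,k}\cap\cB_{k,\max\supp y_{i-1}}\quad\text{for }i\ge2.
\]
By Proposition \ref{flat}, Lemma \ref{block} applies with $\gamma=\omega$. It yields $(y_1,\dots,y_k)\in R\cap\bl(T)$. As $\|y_i\|_{Z_k}\ge1/K$, we have $\|y_1\|_p\ge1/K$ and $\delta_k\|y_i\|_p\ge1/K$ for $i\ge2$. The vector $z=\sum y_i/\|y_i\|_p$ satisfies $|z|^p/k\in\cA_k$. Hence
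\[
k=\|z\|_{Z_k}^p\le\sum_{i=1}^k\|y_i\|_p^{-p}\le K^p\bigl(1+(k-1)\delta_k^p\bigr),
\]
contrary to $K<L_k$. The second assertion follows from the first and Lemma \ref{perturb}, with $F^+=[1,\max F]$ and $K<K'<L_k$.
\end{proof}

To see that the orders in Proposition \ref{Zk} are optimal for $k=2$, we use the second stabilization principle of Odell, Rosenthal and Schlumprecht \cite{ORS}, in the following special case. Here $\Sigma_n$ is the unit sphere of $\ell^p(n)$.
\begin{itemize}
\item[(S)] For all $m$ and $\e>0$ there is $M$ such that every $1$-Lipschitz real function on $\Sigma_M$ oscillates by less than $\e$ on the unit sphere of the span of some normalized block basis of length $m$.
\end{itemize}
Applied to $a\mapsto\|\sum a_ix_i\|$, this gives a finite form of Krivine's theorem.
\begin{itemize}
\item[(K)] For all $K$, $m$ and $\e>0$, every sufficiently long sequence satisfying (\ref{lp}) has a block basis of length $m$ satisfying (\ref{lp}) with constant $1+\e$.
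\end{itemize}
The next lemma is a tree version of \cite[Theorem 6]{ORS}. We write $n|j=(n_1,\dots,n_j)$.

\begin{lemma}\label{stab}
Let $Q$ be a compact metric space and let $\e>0$. For $d\in\N^M$, let $f_d:Q\times\Sigma_{d_1}\times\dots\times\Sigma_{d_M}\to[0,1]$ be $1$-Lipschitz in each variable. There is a $1$-Lipschitz function $\varphi:Q\to[0,1]$, and for each $n\in\N^j$, $1\le j\le M$, there are an integer $d(n)$ and a linear isometry $\iota_n$ of $\ell^p(n_j)$ into $\ell^p(d(n))$, such that
\[
\bigl|f_{(d(n|1),\dots,d(n|M))}(q,\iota_{n|1}u_1,\dots,\iota_{n|M}u_M)-\varphi(q)\bigr|\le\e
\]
for all $n\in\N^M$, $q\in Q$ and $u_j\in\Sigma_{n_j}$.
\end{lemma}

\begin{proof}
Let $M=1$. Apply (S) once for each point of a finite $\e/8$-net in $Q$. For every $n$, this gives $d(n)$ and $\iota_n$ such that $f_{d(n)}(q,\iota_n\,\cdot)$ oscillates by at most $\e/2$ on $\Sigma_n$ for all $q\in Q$. By the Arzel\`a--Ascoli theorem, infinitely many of the functions $f_{d(n)}(\cdot,\iota_ne_1)$ lie within $\e/2$ of a single $1$-Lipschitz function $\varphi$. For arbitrary $n$, use the data of such an index $n'\ge n$, restricting $\iota_{n'}$ to $\ell^p(n)$.

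Let $M>1$. For each $d_1$, apply the case $M-1$ to the space $Q\times\Sigma_{d_1}$ with the sum metric, with error $\e/2$. Then apply the case $M=1$ to the resulting functions $\varphi_{d_1}$, again with error $\e/2$.
\end{proof}

\begin{theorem}\label{james}
For a countable ordinal $\alpha$, consider the following statement. For all $K\ge1$ and $\e>0$ there is $\beta<\omega_1$ such that every Banach space with an $\ell^p$-$K$ tree $T$ of order at least $\beta$ has an $\ell^p$-$(1+\e)$ tree $T'$ of order at least $\alpha$.
\begin{enumerate}
\item[(a)] The statement holds if and only if $\alpha\le\omega^2$.
\item[(b)] If the nodes of $T'$ are required to be block bases of nodes of $T$, it holds if and only if $\alpha\le\omega$.
\item[(c)] If $1+\e$ is replaced by a constant depending only on $\alpha$ and $p$, it holds if and only if $\alpha<\omega^3$.
\end{enumerate}
\end{theorem}

\begin{proof}
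Subsequences of the unit vector basis of $Z_k$ form $\ell^p$-$\delta_k^{-1}$ trees of arbitrarily large countable order. Hence Proposition \ref{Zk} gives necessity, with $k=2$ in (a) and (b), and with $k\to\infty$ in (c). Sufficiency in (b) is (K).

For (a), we show that $I_p(X,K)\ge\omega^2$ implies $I_p(X,1+\e)\ge\omega^2$. Call a family of operators $U_d:\ell^p(d_j)\to X$, $d\in\N^j$, $1\le j\le M$, an \emph{$M$-system with constant $K$} if
\[
f_d(a,u_1,\dots,u_M):=\Bigl\|\sum_{j=1}^Ma_jU_{d|j}u_j\Bigr\|\in[K^{-1},1]
\]
for all $d\in\N^M$, $a\in\Sigma_M$ and $u_j\in\Sigma_{d_j}$. Such a system exists if and only if $I_p(X,K)\ge\omega\cdot M$. Indeed, given a tree $T$ of that order, extend a node by $d_j$ terms at the $j$th step while staying in $D^{\omega\cdot(M-j)}(T)$, and let $U_{d|j}$ send the unit vectors to the new terms. Conversely, listing the images of the unit vectors gives a tree of order $\omega\cdot M$.

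Given $m$ and $\e$, take $M$ from (S) and an $M$-system with constant $K$. Apply Lemma \ref{stab} to $(f_d)$ with $Q=\Sigma_M$, and put $V_n=U_{(d(n|1),\dots,d(n|j))}\iota_n$ for $n\in\N^j$. By (S), $\varphi$ is within $\e$ of a constant $\lambda$ on the unit sphere of the span of a normalized block basis $b_1,\dots,b_m$. Split $\{1,\dots,M\}$ into intervals $E_1<\dots<E_m$ with $\supp b_i\subseteq E_i$. For $n\in\N^m$, let $n'\in\N^M$ equal $n_i$ on $E_i$, and set
\[
V'_{n|i}=\sum_{j\in E_i}b_i(j)V_{n'|j}:\ell^p(n_i)\to X.
\]
This operator depends only on $n|i$. For $c\in\Sigma_m$ and $u_i\in\Sigma_{n_i}$, the number $\|\sum c_iV'_{n|i}u_i\|$ is at least $1/K$. It is within $\e$ of $\varphi(\sum c_ib_i)$, and hence within $2\e$ of $\lambda$. A multiple of $(V'_n)$ is therefore an $m$-system with constant $1+4K\e$. Since $m$ and $\e$ are arbitrary, (a) follows.

For (c), suppose again that $I_p(X,K)\ge\omega^2$. The same holds for every closed subspace $X'$ of finite codimension, by Lemma \ref{block} with a finite $\gamma$. Thus $I_p(X',2)\ge\omega^2$. Let $(x_i)$ satisfy (\ref{lp}) with constant $L\ge2$, and choose $X'$ so that $\|x\|\le2\|x+y\|$ for $x\in\operatorname{span}(x_i)$ and $y\in X'$. If $(y_j)$ in $X'$ satisfies (\ref{lp}) with constant $2$, then the concatenation of $(x_i/2)$ and $(y_j/2)$ satisfies it with constant $12L$. Hence $I_p(X,12L)\ge\omega^2+I_p(X,L)$, and so $I_p(X,12^k)\ge\omega^2\cdot k$ for all $k$.
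\end{proof}

We proceed to the construction of spaces with prescribed index. Call a sequence space $W$ over $\Gamma$ \emph{tame} if
\begin{align*}
\|(|x|^p+|y|^p)^{1/p}\|^p&\le\|x\|^p+\|y\|^p&&\text{for all }x,y,\\
\|x+y\|^r&\ge\|x\|^r+\|y\|^r&&\text{for disjointly supported }x,y.
\end{align*}
By Minkowski's inequality and its reverse, $\ell^p$-sums and $\ell^r$-sums of tame spaces are tame. Let $\cG$ be the set of nonnegative $g\in c_{00}(\Gamma)$ such that $\langle g,|x|^p\rangle\le\|x\|^p$ for all $x\in W$. Suppose that $x_1,\dots,x_l\in c_{00}(\Gamma)$ are disjointly supported and that all their $p$-combinations have norm at least $c>0$. Then the lattice norm $y\mapsto\||y|^{1/p}\|^p$ is at least $c^p$ on the convex hull of the vectors $|x_i|^p$. By the Hahn--Banach theorem,
\begin{equation}\label{HB}
\text{there is }g\in\cG\text{ with }\langle g,|x_i|^p\rangle\ge c^p\text{ for all }i.
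\end{equation}
The next lemma chooses these functionals coherently along a tree. It is important that the constants $c_n$ and the order obtained do not depend on $m$.

\begin{lemma}\label{weights}
Let $T$ be a disjoint tree on a tame space $W$, with $o(T)\ge\omega^\alpha$, whose vectors are supported in a disjoint union $\Gamma_1\cup\dots\cup\Gamma_m$. Suppose that all $p$-combinations of nodes of $T$ have norm at least $c>0$, and put $c_n=2^{-n}c$. There are $n\le m$ and a tree $T^*$ of sequences of pairs $((x_i,g_i))$, with $o(T^*)\ge\omega^\alpha$, such that in each node $(x_i)$ is a subsequence of a node of $T$, and
\[
g_i\ge0,\qquad\supp g_i\subseteq\Gamma_n\cap\supp x_i,\qquad\langle g_i,|x_i|^p\rangle=c_n^p,\qquad\sum_ig_i\in\cG.
\]
In particular, $\|\sum a_i\Gamma_nx_i\|\ge c_n\|a\|_p$ for all $a$.
\end{lemma}

\begin{proof}
For $x\in c_{00}(\Gamma)$ and $n\le m$, let $\Phi(x,n)$ be the set of $g\ge0$ supported in $\Gamma_n\cap\supp x$ such that the values of $g|x|^p$ are integer multiples of $c_n^p/q$ and add up to $c_n^p$. Here $q=q(x,n)$ is a large integer. The set $\Phi(x,n)$ is finite. Since $2^{-n}c^p>c_n^p$, rounding down shows that, if $q$ is large enough, every $g\ge0$ with $\langle\Gamma_ng,|x|^p\rangle\ge2^{-n}c^p$ dominates an element of $\Phi(x,n)$.

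Let $\widetilde T$ be the tree of all $((x_i,n_i,g_i))$ with $(x_i)\in T$, $g_i\in\Phi(x_i,n_i)$ and $\sum g_i\in\cG$. By (\ref{HB}) and the inequality $\sum_{n\le m}2^{-n}<1$, the projection of $\widetilde T$ to $T$ is onto. By induction, it maps $D^\beta(\widetilde T)$ onto $D^\beta(T)$ for all $\beta$; at limits one uses that its fibers are finite. Thus $o(\widetilde T)\ge\omega^\alpha$.

Call $n_i$ the label of the term $(x_i,n_i,g_i)$. For $s\in\widetilde T\cup\{\emptyset\}$, let $T^n(s)$ be the tree of nonempty sequences obtained from nodes of $\widetilde T_s$ by keeping just the terms with label $n$. Suppose that $o(T^n(\emptyset))<\omega^\alpha$ for all $n$. If $s'=(s,e)\in\widetilde T$ and the term $e$ has label $n$, then $T^n(s')\subseteq T^n(s)_{(e)}$, while $T^j(s')\subseteq T^j(s)$ for $j\ne n$. So the natural (Hessenberg) sum of $o(T^1(s)),\dots,o(T^m(s))$ decreases strictly from $s$ to $s'$. Its value at $\emptyset$ therefore bounds $o(\widetilde T)$. But a natural sum of finitely many ordinals below $\omega^\alpha$ is below $\omega^\alpha$, a contradiction. Take for $T^*$ a tree $T^n(\emptyset)$ of order at least $\omega^\alpha$, with the labels removed.
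\end{proof}

\begin{lemma}\label{sum}
For every $K$ there is $N\in\N$ with the following property. If $X$ is an $\ell^r$-sum of sequence spaces, and $J(X',N)<\gamma$ for every sum $X'$ of finitely many of the summands, then $J(X,K)<\gamma\cdot N$.
\end{lemma}

\begin{proof}
Choose $N$ with $1+N^{1/r}<N^{1/p}/K$, and suppose that $T$ is a disjoint $\ell^p$-$K$ tree on $X$ with $o(T)\ge\gamma\cdot N$. For a sequence $(y_j)$ of finitely supported vectors, let $P_j$ be the projection onto the finitely many summands met by $y_1,\dots,y_{j-1}$. Let $R$ consist of the sequences with $\|P_jy_j\|\le1/N$ for all $j$. The hypothesis of Lemma \ref{block} holds. Otherwise some $P_j$ would map a tree $S\subseteq T_s$ of order at least $\gamma$ to a disjoint $\ell^p$-$N$ tree on a finite sum. So there is $(y_1,\dots,y_N)\in R\cap\bl(T)$. The vectors $y_j-P_jy_j$ have norm at most $1$ and lie in disjoint sets of summands. Thus $N^{1/p}/K\le\|\sum y_j\|\le1+N^{1/r}$, a contradiction.
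\end{proof}

The building blocks are iterated sums of a familiar kind (compare \cite{BCFW} and \cite[Proposition 4.2]{C1}). Write $\ell^p_n(E)$ for the $\ell^p$-sum of $n$ copies of $E$. Let $W_0=\ell^r$, $X_0=(\bigoplus_n\ell^p(n))_{\ell^r}$ and, for $\alpha>0$,
\[
W_\alpha=\Bigl(\bigoplus_{\beta<\alpha,\ n\in\N}\ell^p_n(W_\beta)\Bigr)_{\ell^r},\qquad X_\alpha=\Bigl(\bigoplus_{\beta<\alpha,\ n\in\N}\ell^p_n(X_\beta)\Bigr)_{\ell^r}.
\]
These spaces are tame, and they are separable if $\alpha$ is countable.

\begin{proposition}\label{successor}
For all $\alpha$ and $K$, we have $I_p(W_\alpha,1)\ge\omega^\alpha$ and $J(W_\alpha,K)<\omega^{\alpha+1}$. Moreover, $I_p(X_\alpha)=\omega^{1+\alpha+1}$.
\end{proposition}

\begin{proof}
Concatenating nodes from different summands shows that $I_p(\ell^p_n(E),1)\ge I_p(E,1)\cdot n$. By induction, $I_p(W_\alpha,1)\ge\omega^\alpha$ and $I_p(X_\alpha,1)\ge\omega^{1+\alpha}$.

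Since $r>p$, $J(W_0,K)$ is finite. Let $\alpha>0$ and assume the bound on $J$ for all $\beta<\alpha$. The index set of a sum $X'$ of finitely many summands of $W_\alpha$ splits into finitely many sets, each carrying a copy of some $W_\beta$, $\beta<\alpha$. By Lemma \ref{weights} and the inductive hypothesis, $J(X',N)<\omega^\alpha$ for all $N$. Lemma \ref{sum} now gives $J(W_\alpha,K)<\omega^{\alpha+1}$.

By construction, the index set of $X_\alpha$ is partitioned into finite sets $\Lambda_\gamma$, one for each coordinate $\gamma$ of $W_\alpha$, so that $\|x\|_{X_\alpha}=\|(\|\Lambda_\gamma x\|_p)_\gamma\|_{W_\alpha}$. Apply Lemma \ref{perturb} with $F^+$ the union of the sets $\Lambda_\gamma$ that meet $F$, and then replace each vector $z$ by $(\|\Lambda_\gamma z\|_p)_\gamma$. This shows that $I_p(X_\alpha,K)\le\omega\cdot J(W_\alpha,2K)\le\omega^{1+\alpha+1}$. Together with (\ref{power}) and the lower bound above, it determines $I_p(X_\alpha)$.
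\end{proof}

Now let $\eta$ be the supremum of a strictly increasing sequence of ordinals $(\alpha_n)$. Let $W=(\bigoplus_nW_{\alpha_n})_{\ell^r}$, a tame space over $\Gamma=\bigcup_n\Gamma_n$, where $\Gamma_n$ is the index set of the $n$th summand. From now on $\|\cdot\|$ and $\cG$ refer to $W$. The index of $W$ is too large, since $I_p(W,1)\ge\omega^\eta$. We shall distort its summands more and more strongly.

There is a map $\pi:\Gamma\to\N$ such that, on the vectors supported in any one fiber of $\pi$, the norm of $W$ is the $\ell^r$-norm. Indeed, a constant map works for $W_0$. If $\pi$ works for $E$, then using $n\pi+i$ on the $i$th copy works for $\ell^p_n(E)$. For an $\ell^r$-sum, use the given map on each summand. Say that $(x_i)$ in $c_{00}(\Gamma)$ is a \emph{$\pi$-block sequence} if $\pi(\supp x_1)<\pi(\supp x_2)<\cdots$. A tree of such sequences is a \emph{$\pi$-block tree}. For $f\in c_{00}(\Gamma)$, let $\pi_*f(\nu)=\sum_{\pi(\gamma)=\nu}f(\gamma)$. Define lattice seminorms on $c_{00}(\Gamma)$ by
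\[
\rho_k(x)=\sup_{g\in\cG}\sigma_k\bigl((\pi_*(g|x|^p))^{1/p}\bigr),\qquad\bar\rho_k(x)=\sup\Bigl(\sum_j\rho_k(E_jx)^{2r}\Bigr)^{1/(2r)},
\]
where the last supremum is over finite families of disjoint sets $E_j\subseteq\Gamma$. The passage from $\rho_k$ to $\bar\rho_k$ serves only to secure uniform convexity. Since $\rho_k\le\|\cdot\|$ and $\sum\|E_jx\|^r\le\|x\|^r$,
\begin{equation}\label{env}
\rho_k(x)\le\bar\rho_k(x)\le(\rho_k(x)\|x\|)^{1/2}\le\|x\|.
\end{equation}

\begin{proposition}\label{small}
There is a null sequence $(\e_k)$ with the following property. For all $m\ge2$ and $K$ there is $N$ such that every $\pi$-block sequence of length $N$ satisfying (\ref{lp}) in $W$ has a $p$-combination $y$ with $\bar\rho_k(y)\le\e_k\|y\|$ for $2\le k\le m$.
\end{proposition}

\begin{proof}
By homogeneity, it suffices to find a nonzero such $y$ in the span. Let $\mu=\max\{1-\kappa_m,1/2\}$. By (K), we may pass to a $\pi$-block sequence $(x_i)$, of the length required in Proposition \ref{flat}, with $\mu\|a\|_p^p\le\|\sum a_ix_i\|^p\le\|a\|_p^p$. Take $g\in\cG$ as in (\ref{HB}), and decrease it so that $\langle g,|x_i|^p\rangle=\mu$ for all $i$. The vectors $h_i=\mu^{-1}\pi_*(g|x_i|^p)$ are successive elements of $\cP$. So some convex combination $b=\sum\lambda_ih_i$ lies in $\cB_{k,m}\subseteq\cB_{k,k}$ for all $2\le k\le m$. Let $y=\sum\lambda_i^{1/p}x_i$. Then $1/2\le\|y\|\le1$ and $\pi_*(g|y|^p)=\mu b$.

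Fix $2\le k\le m$ and $a\in\cA_k$. Let $H=\{\nu:a(\nu)>b(\nu)\}$ and $G=\pi^{-1}(H)$. By Proposition \ref{far},
\[
\sum_{\nu\in H}b(\nu)+\sum_{\nu\notin H}a(\nu)=\sum_\nu\min\{a(\nu),b(\nu)\}\le\kappa_k.
\]
Testing against $g$ gives $\|y-Gy\|^p\ge\mu(1-\kappa_k)\ge(1-\kappa_k)^2$. As $W$ is tame and $r=2p$, it follows that $\|Gy\|^{2p}\le1-(1-\kappa_k)^4\le4\kappa_k$.

Now let $g'\in\cG$ be arbitrary and let $f=\pi_*(g'|y|^p)$. The sum of $f$ is at most $1$, and its sum over $H$ is at most $\|Gy\|^p\le(4\kappa_k)^{1/2}$. H\"older's inequality on $H$ and on its complement gives
\[
\langle a^{1-\tau},f^\tau\rangle\le(4\kappa_k)^{\tau/2}+\kappa_k^{1-\tau}.
\]
The right side therefore bounds $\rho_k(y)^{p_0}$. By (\ref{env}), we may define $\e_k$ by $\e_k^2=2((4\kappa_k)^{\tau/2}+\kappa_k^{1-\tau})^{1/p_0}$.
\end{proof}

Choose $k_n\ge2$ with $\e_{k_n}\le8^{-n}$. Let $Y_n$ be the $n$th summand of $W$ with the equivalent norm
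\[
\bigl(\|x\|^{2r}+(4^n\bar\rho_{k_n}(x))^{2r}\bigr)^{1/(2r)}.
\]
Let $Y=(\bigoplus_nY_n)_{\ell^r}$, and let $Y^{(m)}$ be the sum of its first $m$ summands. For finitely supported $x\in Y^{(m)}$,
\begin{equation}\label{compare}
\|x\|\le\|x\|_Y\le\|x\|+\sum_{n=1}^m4^n\bar\rho_{k_n}(x).
\end{equation}
In particular, the two norms are equivalent on each $Y^{(m)}$.

\begin{theorem}\label{main}
$I_p(Y)=\omega^\eta$.
\end{theorem}

\begin{proof}
Since $Y$ contains an isomorphic copy of every $W_{\alpha_n}$, Proposition \ref{successor} gives $I_p(Y)\ge\omega^\eta$. For the reverse inequality, fix $K$, put $c=1/(3K)$, and choose $n_0$ with $2^{n_0}c>1$. Let $\alpha=\alpha_{n_0}+2<\eta$, and let $m$ be arbitrary.

\textbf{Step 1.} \emph{If $S$ is a $\pi$-block $\ell^p$-$K$ tree on $Y^{(m)}$ with $o(S)\ge\omega^\alpha$, then some node of $S$ has a $p$-combination $y$ with $\|y\|<c$.}

Otherwise, Lemma \ref{weights} applies to $S$ in $W$ and gives $n\le m$ and a tree $T^*$. If $n\le n_0$, the sequences $(\Gamma_nx_i)$ arising from $T^*$ form a disjoint $\ell^p$-$c_n^{-1}$ tree on $W_{\alpha_n}$ of order at least $\omega^\alpha$. This contradicts Proposition \ref{successor}.

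So $n>n_0$. Put $k=k_n$, and associate with each term $(x_i,g_i)$ the vector $h_i=c_n^{-p}\pi_*(g_i|x_i|^p)\in\cP$. Along a node of $T^*$ these vectors are successive. As $o(T^*)\ge\omega^2$, there is a node of length one in $D^{\omega\cdot(k-1)}(T^*)$. Take its vector as the first term of a $k$-rapid sequence. Extend the node $k-1$ times, staying in $D^{\omega\cdot(k-1-j)}(T^*)$ at the $j$th extension. By Proposition \ref{flat}, each extension can be taken so long that the convex hull of the new vectors $h_i$ contains a next term for the $k$-rapid sequence. We obtain a node $((x_i,g_i))$ and a convex combination $a=\sum\lambda_ih_i\in\cA_k$. Let $z=\sum\lambda_i^{1/p}x_i$ and $g=\sum g_i\in\cG$. Then $\pi_*(g|\Gamma_nz|^p)=c_n^pa$, so $\rho_k(\Gamma_nz)\ge c_n$. But $z$ is a $p$-combination of a node of $S$. Hence
\[
1\ge\|z\|_Y\ge4^nc_n=2^nc>1,
\]
which is absurd.

\textbf{Step 2.} \emph{Every $\pi$-block $\ell^p$-$K$ tree $T$ on $Y^{(m)}$ has order less than $\omega^{\alpha+1}$.}

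Otherwise, by Step 1 and Lemma \ref{block} with $\gamma=\omega^\alpha$, there are arbitrarily long nodes $(y_j)$ of $\bl(T)$ with $\|y_j\|<c$ for all $j$. By (\ref{compare}), they satisfy (\ref{lp}) in $W$ with a constant independent of their length. Proposition \ref{small} gives a $p$-combination $y$ of one of them with $\bar\rho_{k_n}(y)\le8^{-n}\|y\|$ for all $n\le m$. Since $W$ is tame, $\|y\|\le c$. By (\ref{compare}),
\[
1/K\le\|y\|_Y\le2\|y\|\le2/(3K),
\]
a contradiction.

\textbf{Step 3.} We pass to arbitrary trees. For a finite nonempty $F\subseteq\Gamma$, let $F^+=\{\gamma:\pi(\gamma)\le\max\pi(F)\}$. If $x_1,\dots,x_N$ are disjointly supported vectors in the unit ball of $Y^{(m)}$ and $y=N^{-1/p}\sum x_i$, then the choice of $\pi$ gives
\[
\|F^+y\|\le N^{1/r-1/p}\max\pi(F).
\]
By (\ref{compare}), Lemma \ref{perturb} applies to disjoint trees on $Y^{(m)}$, and it produces $\pi$-block trees. Use Step 2 with $2K$ in place of $K$. As $\eta$ is a limit ordinal, we find for every $K$ an ordinal $\beta(K)<\eta$ such that
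\[
J(Y^{(m)},K)<\omega^{\beta(K)}\quad\text{for all }m.
\]
Let $N$ be the integer given by Lemma \ref{sum} for $2K$. By that lemma and (\ref{IJ}),
\[
I_p(Y,K)\le\omega\cdot\omega^{\beta(N)}\cdot N<\omega^\eta.
\]
Since $K$ is arbitrary, $I_p(Y)\le\omega^\eta$.
\end{proof}

For the last result, we use that a Banach lattice with an upper $p_1$-estimate and a lower $p_2$-estimate for disjoint vectors, where $1<p_1\le p_2<\infty$, has an equivalent uniformly convex lattice norm \cite[Theorems 1.f.1 and 1.f.7]{LiT}.

\begin{corollary}\label{range}
Let $1<p<\infty$. An ordinal is the $\ell^p$-index of an infinite dimensional Banach space if and only if it equals $\omega^\eta$, where $\eta$ is a successor or a limit of cofinality $\omega$, and $(p,\eta)\ne(2,1)$. The space can be taken to be uniformly convex with a $1$-unconditional, possibly uncountable, basis, and to be separable if $\eta$ is countable.
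\end{corollary}

\begin{proof}
By (\ref{power}), an index is of the form $\omega^\eta$, $\eta\ge1$, and is the supremum of the smaller ordinals $I_p(X,n)$, $n\in\N$. Hence $\eta$ is a successor or has cofinality $\omega$. By Dvoretzky's theorem, $I_2(X,2)\ge\omega$, so $I_2(X)>\omega$.

Conversely, if $p\ne2$, the spaces $\ell^p(n)$ do not embed uniformly into $\ell^2$, and so $I_p(\ell^2)=\omega$. A successor $\eta\ge2$ can be written as $1+\alpha+1$, and then $I_p(X_\alpha)=\omega^\eta$ by Proposition \ref{successor}. Limits of cofinality $\omega$ are covered by Theorem \ref{main}. These spaces are separable when $\eta$ is countable.

The tame space $X_\alpha$ has an upper $p$-estimate and a lower $r$-estimate. Since $t\mapsto t^\tau$ is subadditive, $\rho_k(x+y)^{p_0}\le\rho_k(x)^{p_0}+\rho_k(y)^{p_0}$ for disjoint $x,y$. By Minkowski's inequality, the same holds for $\bar\rho_k$, which also has a lower $2r$-estimate with constant $1$ by its definition. The norm of $W$ has both of these estimates with constant $1$. Hence so do the norms of $Y_n$ and $Y$. Thus $X_\alpha$ and $Y$ have equivalent uniformly convex lattice norms, and renorming does not change the index.
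\end{proof}

\begin{remark}
\emph{Corollary \ref{range} and \cite[Corollary 3.10]{C2} together describe the range of the Bourgain index for $c_0$ and for every $\ell^p$, $1\le p<\infty$. The construction of $Y$ needs $\tau<1$ for the estimate in Proposition \ref{small}, and $p\tau\ge1$ for $\rho_k$ to be a seminorm. The two demands are incompatible when $p=1$, in agreement with the gaps found by Judd and Odell.}
\end{remark}

\end{document}
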